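\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\tree}{\mathcal T}
\newcommand{\gen}{\mathcal Z}
\newcommand{\capa}{\mathtt{cap}_{\eta}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\vglue30pt
\centerline{\large\bf A short Fourier proof of the capacity exponent}
\smallskip
\centerline{\large\bf of branching random walks in low dimensions}
\bigskip
\bigskip

{\leftskip=2truecm \rightskip=2truecm \baselineskip=15pt \small
\noindent{\slshape\bfseries Summary.}
Attach independent critical Galton--Watson trees to an infinite ray, and let
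$R_n\subset\Z^d$ be the range of a tree-indexed random walk over the first $n$
of them. Bai and Hu proved that for $d\in\{3,4,5\}$ the capacity of $R_n$ grows
almost surely like $n^{\frac{d-2}{2}+o(1)}$. We give a short self-contained
proof, under weaker assumptions. The lower bound comes from one variance
estimate for the Fourier transform of a discounted occupation measure.
\par}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

The purpose of this note is to simplify the proof of the main theorem of Bai
and Hu \cite{BH22}.

Fix $d\ge3$ and a probability distribution $\eta$ on $\Z^d$. Under
$\mathsf P^\eta_x$, let $(S_k)_{k\ge0}$ be a random walk with $S_0=x$ and steps
of law $\eta$. The equilibrium measure and the capacity of a finite set
$A\subset\Z^d$ are
\[
e_A(x):=1_{\{x\in A\}}\,\mathsf P^\eta_x(S_k\notin A\text{ for all }k\ge1),
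\qquad \capa A:=\sum_{x\in A}e_A(x).
\]

Let $\tree_0,\tree_1,\dots$ be independent Galton--Watson trees with offspring
law $\mu$ and roots $w_0,w_1,\dots$. Joining each $w_j$ to $w_{j+1}$ by an edge
produces an infinite tree $\tree^{IGW}$, called the Galton--Watson forest, with
spine $(w_j)_{j\ge0}$. Given the forest, its edges carry independent
displacements with a common law $\theta$ on $\Z^d$, and $V_u$ is the sum of the
displacements along the path from $w_0$ to $u$. We write $\PP$ for the law of
this branching random walk and set
\[
R_n:=\{V_u: u\in\tree_0\cup\dots\cup\tree_{n-1}\}.
\]

\begin{theorem}\label{thm:main}
Let $d\in\{3,4,5\}$ and suppose that
\begin{equation}\label{assumption}
\left.
\begin{array}{l}
\mu\ne\delta_1,\quad \sum_j j\mu(j)=1,\quad \kappa:=\sum_j j^2\mu(j)<\infty,\\
\eta\text{ is irreducible and centered, with finite variance},\\
\theta\text{ is irreducible and centered, with all moments finite.}
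\end{array}
\right\}
\end{equation}
Then $\PP$-almost surely,
\[
\capa R_n=n^{\frac{d-2}{2}+o(1)},\qquad n\to\infty.
\]
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.1]{BH22}, which assumes in addition that $\eta$
is aperiodic with a finite moment of order $d+1$, and that $\theta$ is
symmetric with an exponential moment. The centering and the moments of $\eta$
and $\theta$ enter only in our upper bound. \hfill$\Box$
\end{remark}

Let us compare the argument with earlier ones. Bai and Wan \cite{BW22} began
the study of this capacity, in dimensions $d\ge6$. The proof for $d\le5$ in
\cite{BH22} explores the forest in depth-first order and controls the height
process by fluctuation theory. It then counts the pairs of vertices at each
graph distance. Together with local limit estimates and the asymptotics of
Green's function, this count bounds the local times, hence the cardinality of
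the range, and also the sum of Green's function over the range. Ishak
\cite{Ishak} recently used the same pair count for the branching capacity. For
a tree conditioned on its size, Bai and Hu \cite{BH23} obtained convergence in
law of the rescaled capacity through a study of intersection probabilities.

None of these estimates is needed here. We give weight $s^k$ to each vertex at
distance $k$ from the spine and let $\nu$ be the resulting occupation measure.
Then $(1-s\widehat\theta\,)\,\widehat\nu$ is a sum of martingale differences,
apart from a term of modulus at most $n$ that comes from the spine. The
variance of this sum (Lemma \ref{lem:key}) controls both the mass and the
energy of $\nu$. The condition $2<d<6$ appears as the convergence of
$\int_{\mathbb R^d}|z|^{-2}(1+|z|^2)^{-2}dz$.

The tools around this estimate are known. Testing the variational formula for
capacity \cite{JO73} against an occupation measure is a standard method: see
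Asselah, Schapira and Sousi \cite[Proposition 1.5]{ASS18} for simple random
walk, and Delmas \cite{Delmas} for super-Brownian motion. Lemma
\ref{lem:energy} is a Fourier form of that bound. Its validity for
non-symmetric $\eta$ reflects the comparison with the symmetrized chain in
Gaudilli\`ere and Landim \cite{GL14}. Up to normalization, the martingale
differences are those of Biggins' additive martingale \cite{Biggins} at an
imaginary parameter. For the upper bound we enclose the range in a ball, as in
\cite{BH23}, and find its radius from a height bound and a union bound, as in
\cite[Corollary 2.5]{BH22}. We include proofs of all the estimates that we use.

Section 2 reduces Theorem \ref{thm:main} to a statement for fixed $n$
(Proposition \ref{prop:main}) and proves two lemmas on the forest. The upper
bound in that proposition is proved in Section 3, and the lower bound in
Section 4.

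\medskip
{\bf Notation:} For a finite measure $\rho$ on $\Z^d$, put
$\widehat\rho(t):=\sum_x\rho(x)e^{it\cdot x}$. Integrals over
$Q:=[-\pi,\pi]^d$ are taken with respect to Lebesgue measure normalized to have
mass one. The positive constants $c,C$ may change from line to line, and depend
only on $d,\mu,\eta,\theta$ and the parameter $\varepsilon$ below.

\section{On the Galton--Watson forest}

We assume \eqref{assumption} from now on. In particular, every $\tree_j$ is
almost surely finite.

\begin{proposition}\label{prop:main}
Let $d\in\{3,4,5\}$ and $\varepsilon\in(0,\frac12)$. For every $n\ge4$, each of
the following holds with probability at least $1-Cn^{-\varepsilon}$:
\begin{align}
\capa R_m&\le C\,n^{\frac{d-2}{2}+3\varepsilon}
   \qquad\text{for all }m\le n,\label{upper}\\
\capa R_m&\ge c\,n^{\frac{d-2}{2}-3\varepsilon}
   \qquad\text{for all }m\ge n.\label{lower}
\end{align}
\end{proposition}

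\begin{proof}[Proof of Theorem \ref{thm:main} from Proposition \ref{prop:main}]
By the Borel--Cantelli lemma, almost surely \eqref{upper} and \eqref{lower}
hold for $n=2^j$ and all large $j$. If $2^j\le m<2^{j+1}$, use \eqref{upper}
with $n=2^{j+1}$ and \eqref{lower} with $n=2^j$. This gives
$c\,m^{-3\varepsilon}\le m^{-\frac{d-2}{2}}\capa R_m\le C\,m^{3\varepsilon}$
for all large $m$. Let $\varepsilon\to0$ along a sequence.
\end{proof}

Fix $\varepsilon\in(0,\frac12)$ and $n\ge4$. Let $\gen_k$ be the union of the
$k$-th generations of $\tree_0,\dots,\tree_{n-1}$, so that
$\gen_0=\{w_0,\dots,w_{n-1}\}$. Since $\mu$ has mean one,
\begin{equation}\label{mean}
\EE[\#\gen_k]=n,\qquad k\ge0.
\end{equation}

\begin{lemma}\label{lem:radius}
We have
$\PP\big(\max_{x\in R_n}|x|>n^{\frac12+\varepsilon}\big)\le Cn^{-\varepsilon}$.
\end{lemma}

\begin{proof}
We recall two classical bounds. The first is Kolmogorov's bound $q_k\le C/k$
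for the probability $q_k>0$ that $\tree_0$ reaches generation $k$. Indeed, for
$q\in[0,1]$ we have
$1-(1-q)^j=q\sum_{0\le\ell<j}(1-q)^\ell\le jq-q^21_{\{j\ge2\}}$. Averaging over
$j$ with respect to $\mu$ gives $q_{k+1}\le q_k-aq_k^2$, where
$a:=\sum_{j\ge2}\mu(j)>0$. Hence $1/q_{k+1}\ge1/q_k+a$.

The second is that for even $p$, a sum of $k$ independent variables of law
$\theta$ has $p$-th absolute moment $O(k^{p/2})$. Indeed, in the expansion of
the $p$-th power of one coordinate, only the $O(k^{p/2})$ terms in which no
index appears exactly once can have nonzero mean.

Now let $h:=\lceil n^{1+\varepsilon}\rceil$. Then
$\PP(\gen_h\ne\emptyset)\le nq_h\le Cn^{-\varepsilon}$. If $\gen_h$ is empty,
all the vertices of the first $n$ trees lie in
$\gen_0\cup\dots\cup\gen_{h-1}$. This set has mean size $nh$ by \eqref{mean}.
Given the forest, the position of each of its vertices is a sum of at most
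$n+h\le2h$ independent displacements. By the union bound and Markov's
inequality, the probability in the lemma is at most
\[
Cn^{-\varepsilon}+nh\,\frac{Ch^{p/2}}{n^{p(\frac12+\varepsilon)}}
\le Cn^{-\varepsilon}+Cn^{2+\varepsilon-p\varepsilon/2}.
\]
It remains to fix an even $p\ge6/\varepsilon$.
\end{proof}

For $s\in(0,1)$ and $t\in Q$, define
\begin{equation}\label{nu}
\nu:=\sum_{k\ge0}s^k\sum_{u\in\gen_k}\delta_{V_u},
\qquad W_k(t):=\sum_{u\in\gen_k}e^{it\cdot V_u}.
\end{equation}
Thus $\nu$ is a finite measure carried by $R_n$, and
$\widehat\nu=\sum_{k\ge0}s^kW_k$. The next lemma is the only estimate on the
forest that the lower bound requires.

\begin{lemma}\label{lem:key}
For all $s\in(0,1)$ and $t\in Q$,
\[
\EE\Big[\big|(1-s\widehat\theta(t))\,\widehat\nu(t)-W_0(t)\big|^2\Big]
\le\frac{\kappa\,n}{1-s}.
\]
\end{lemma}

\begin{proof}
We omit the argument $t$. With $D_k:=W_k-\widehat\theta\,W_{k-1}$,
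\[
(1-s\widehat\theta\,)\,\widehat\nu-W_0=\sum_{k\ge1}s^kD_k,
\]
where almost surely only finitely many terms are nonzero. For
$u\in\gen_{k-1}$, let $Y_u$ be the sum of $e^{it\cdot(V_v-V_u)}$ over the
children $v\in\gen_k$ of $u$. Then
\[
D_k=\sum_{u\in\gen_{k-1}}e^{it\cdot V_u}\,(Y_u-\widehat\theta\,).
\]
Given $\gen_0,\dots,\gen_{k-1}$ and the positions of their vertices, these
$Y_u$ are independent. They have mean $\widehat\theta$, since $\mu$ has mean
one. Their second absolute moment is at most $\kappa$, since $|Y_u|$ is at most
the number of children of $u$ in $\gen_k$. So the $D_k$ are martingale
differences, and $\EE[|D_k|^2]\le\kappa\,\EE[\#\gen_{k-1}]=\kappa n$. By
orthogonality and Fatou's lemma, the expectation in the statement is at most
$\kappa n\sum_{k\ge1}s^{2k}\le\kappa n/(1-s)$.
\end{proof}

\section{Proof of the upper bound in Proposition \ref{prop:main}}

We begin with some textbook facts on random walks (see Spitzer \cite{Spitzer}),
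which serve for both bounds.

\begin{lemma}\label{lem:symbol}
For $\rho\in\{\eta,\theta\}$, $s\in[\frac12,1]$ and $t\in Q$,
\[
\re\big(1-s\widehat\rho(t)\big)\ge c\,(1-s+|t|^2).
\]
\end{lemma}

\begin{proof}
Since $1-s\widehat\rho=1-s+s(1-\widehat\rho\,)$, it is enough to treat $s=1$.
Note that $2\re(1-\widehat\rho(t))=\sum_x\rho(x)|1-e^{it\cdot x}|^2$. By
irreducibility, the $j$-th basis vector of $\Z^d$ is a finite sum
$\sum_\ell x_\ell$ of points with $\rho(x_\ell)>0$. Therefore
\[
\tfrac2\pi|t_j|\le|1-e^{it_j}|\le\sum_\ell|1-e^{it\cdot x_\ell}|
\le C\sqrt{\re(1-\widehat\rho(t))}.
\]
Square and sum over $j$.
\end{proof}

Let $G(x):=\sum_{k\ge0}\mathsf P^\eta_0(S_k=x)$ be Green's function. For
$s\in(0,1)$, Fourier inversion gives
$\sum_ks^k\,\mathsf P^\eta_0(S_k=x)
=\int_Qe^{-it\cdot x}(1-s\widehat\eta(t))^{-1}dt$.
When $s\ge\frac12$, Lemma \ref{lem:symbol} bounds the integrand in modulus by
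$C|t|^{-2}$, which is integrable as $d\ge3$. Letting $s\uparrow1$, we get
\begin{equation}\label{green}
G(x)=\int_Q\frac{e^{-it\cdot x}}{1-\widehat\eta(t)}\,dt.
\end{equation}
In particular, the walk is transient. Summing over the time and place of its
last visit to a finite set $A$ yields
\begin{equation}\label{lastexit}
\sum_{y\in A}G(y-x)\,e_A(y)
=\mathsf P^\eta_x(S_k\in A\text{ for some }k\ge0),\qquad x\in\Z^d.
\end{equation}
The right-hand side is at most $1$, and equals $1$ when $x\in A$.

\begin{lemma}\label{lem:ball}
If $r\ge1$ and $A\subset B_r:=\{x\in\Z^d:|x|\le r\}$, then
$\capa A\le Cr^{d-2}$.
\end{lemma}

\begin{proof}
Sum \eqref{lastexit} over $x\in B_{2r}$. For each $y\in A$ the points $y-x$
cover $B_r$, so
\[
\capa A\cdot\sum_{z\in B_r}G(z)\le\#B_{2r}\le Cr^d.
\]
By Chebyshev's inequality, $\mathsf P^\eta_0(S_k\in B_r)\ge\frac12$ for
$0\le k\le cr^2$. Hence $\sum_{z\in B_r}G(z)\ge cr^2/2$.
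\end{proof}

\begin{proof}[Proof of \eqref{upper}]
Let $r:=n^{\frac12+\varepsilon}$. By Lemma \ref{lem:radius}, with probability
at least $1-Cn^{-\varepsilon}$ we have $R_m\subset R_n\subset B_r$ for all
$m\le n$. Apply Lemma \ref{lem:ball} and use $d-2\le3$.
\end{proof}

\section{Proof of the lower bound in Proposition \ref{prop:main}}

Define the energy of a finite measure $\nu$ on $\Z^d$ by
\[
I(\nu):=\int_Q\frac{|\widehat\nu(t)|^2}{|t|^2}\,dt.
\]

\begin{lemma}\label{lem:energy}
If $\nu$ is a nonzero finite measure carried by a finite set $A$, then
$\capa A\ge c\,\nu(\Z^d)^2/I(\nu)$.
\end{lemma}

\begin{proof}
Put $g:=\overline{\widehat{e_A}}/(1-\widehat\eta\,)$. Let $\rho$ be any finite
measure carried by $A$. Integrating \eqref{lastexit} against $\rho$ and
inserting \eqref{green}, we find
\[
\rho(\Z^d)=\sum_{x,y\in A}\rho(x)\,G(y-x)\,e_A(y)=\int_Q\widehat\rho\,g\,dt.
\]
For $\rho=e_A$ the integrand is $|g|^2\,\overline{(1-\widehat\eta\,)}$. Taking
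real parts and using Lemma \ref{lem:symbol} gives
$\capa A\ge c\int_Q|g|^2|t|^2dt$. For $\rho=\nu$, the Cauchy--Schwarz
inequality gives $\nu(\Z^d)^2\le I(\nu)\int_Q|g|^2|t|^2dt$. The lemma follows
from these two inequalities.
\end{proof}

\begin{proof}[Proof of \eqref{lower}]
Let $\lambda:=n^{\varepsilon-1}\le\frac12$, and let $\nu$ be the measure
\eqref{nu} with $s=1-\lambda$. The bound in Lemma \ref{lem:key} is then
$\kappa n^{2-\varepsilon}$.

At $t=0$ that lemma reads
$\EE[(\lambda\,\nu(\Z^d)-n)^2]\le\kappa n^{2-\varepsilon}$. By Chebyshev's
inequality,
\begin{equation}\label{mass}
\PP\Big(\nu(\Z^d)<\frac{n}{2\lambda}\Big)\le4\kappa\,n^{-\varepsilon}.
\end{equation}

For general $t$, we combine Lemma \ref{lem:key} with the trivial bound
$|W_0(t)|\le n$ and with Lemma \ref{lem:symbol}:
\[
\EE\big[|\widehat\nu(t)|^2\big]
\le\frac{2n^2+2\kappa n^{2-\varepsilon}}{|1-s\widehat\theta(t)|^2}
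\le\frac{Cn^2}{(\lambda+|t|^2)^2}.
\]
The substitution $t=\sqrt\lambda\,z$ now gives
\[
\EE[I(\nu)]\le Cn^2\lambda^{\frac d2-3}
\int_{\mathbb R^d}\frac{dz}{|z|^2(1+|z|^2)^2},
\]
and the integral is finite because $2<d<6$. By Markov's inequality,
\begin{equation}\label{energy}
\PP\big(I(\nu)>n^{2+\varepsilon}\lambda^{\frac d2-3}\big)\le Cn^{-\varepsilon}.
\end{equation}

For every $m\ge n$, the measure $\nu$ is carried by $R_m$. Outside the events
in \eqref{mass} and \eqref{energy}, Lemma \ref{lem:energy} therefore yields
\[
\capa R_m\ge c\,\frac{n^2\lambda^{-2}}{n^{2+\varepsilon}\lambda^{\frac d2-3}}
=c\,n^{(1-\varepsilon)\frac{d-2}{2}-\varepsilon}
\ge c\,n^{\frac{d-2}{2}-3\varepsilon}.
\]
This proves Proposition \ref{prop:main}, and with it Theorem \ref{thm:main}.
\end{proof}

\end{document}
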